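\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\oi}{\{0,1\}}
\newcommand{\ket}[1]{|#1 \rangle}
\newcommand{\algo}{\mathcal{A}}
\newcommand{\hyb}[2]{\mathrm{Q}({#1};{#2})}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tomega}{\widetilde{\Omega}}
\newcommand{\func}[1]{\textnormal{\textsc{#1}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator*{\expt}{\mathbb{E}}

\title{Probing Hybrid Decision Trees: A Short Proof that\\ Longer Quantum Time is More Powerful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The hybrid query complexity $\hyb{f}{q}$ counts the queries needed to compute $f$ when the quantum state must be fully measured after at most $q$ queries.
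Sun and Zheng separated it exponentially from quantum query complexity by proving $\hyb{\func{BoolSimon}_n \circ \func{Xor}_{C \log n}}{1} = \tomega(\sqrt{n})$, where $\func{BoolSimon}$ is a decision version of Simon's problem.
We give a short, self-contained proof of their theorem, with two features:
\begin{itemize}
\item It consists of two lemmas and a birthday count. It uses no adversary matrix and no classical simulation of the algorithm, and its only outside tool is the maximum modulus principle for polynomials.
\item It works for every $q$ at no extra cost, giving $\hyb{\func{BoolSimon}_n \circ \func{Xor}_{m}}{q} = \Omega(\sqrt{n/\log n})$ whenever $m \geq 4q \log n$. For polylogarithmic $q$, such a bound was conjectured by Sun and Zheng.
\end{itemize}
\end{abstract}

\section{Introduction}

Suppose that a quantum computer can stay coherent for only a short time, but can be restarted at will by a classical controller.
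Can many short runs do the work of one long run?
Sun and Zheng~\cite{SZ19} introduced hybrid decision trees to study this question in the query model.
Their main theorem says that the answer can be no, by an exponential margin.
If every input bit of Simon's problem is hidden as the parity of logarithmically many bits, then the problem stays easy for a quantum algorithm, but becomes hard for an algorithm built from one-query runs.
The purpose of this paper is to give a simpler proof of that theorem.

\paragraph{Earlier work.}
The proof in~\cite[Section 4]{SZ19} is the only previous one that we know.
It attaches a multiplicative adversary potential~\cite{Spa08} to every set of parity blocks and every assignment of the remaining parities.
A Fourier expansion then turns the hybrid tree into a classical algorithm.
The nodes at which this simulation fails are controlled by counting Simon instances, and the classical lower bound for Simon's problem finishes the argument.

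Exponential lower bounds against shallow quantum circuits with classical control are known for other, specially designed problems~\cite{CCL20,CM20,HL22}.
Hamoudi, Liu and Sinha~\cite{HLS24} proved hybrid lower bounds for search and collision finding.
Ambainis, Gily\'en and Kokainis~\cite{AGK26} treated phase estimation and AND-OR trees, and gave a short proof of the bound for the OR function, which is a separate result of~\cite{SZ19}.

\subsection{Computation model}

We use the model of~\cite{SZ19}.
The oracle for a bit string $x$ is
$$
O_x \ket{p}\ket{b}\ket{w} = \ket{p}\ket{b \oplus x_p}\ket{w},
$$
where the first register, called the query register, holds a position $p$ of $x$.
A quantum algorithm with $r$ queries is given by unitaries $U_0,\dots,U_r$.
On input $x$ it passes through the states
\begin{equation} \label{eq:states}
\phi_0 = U_0 \ket{0}\ket{0}\ket{0}, \qquad \phi_s = U_s O_x \phi_{s-1} \quad (1 \leq s \leq r),
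\end{equation}
and measures $\phi_r$ in the computational basis.
As in~\cite{SZ19}, the unitaries are real.\footnote{This loses no generality: since $O_x$ is real, one extra work qubit can hold the real and imaginary parts of a state.}

\paragraph{Hybrid decision tree.}
A \emph{hybrid decision tree} is a finite rooted tree with a quantum algorithm $\algo_v$ at each internal node $v$, one child of $v$ for each measurement outcome of $\algo_v$, and an output bit at each leaf.
It is evaluated by walking down from the root, running $\algo_v$ at the current node $v$ to select the next one.
The tree is \emph{$q$-limited} if no $\algo_v$ makes more than $q$ queries.
Its \emph{cost} is the largest total number of queries along a root-to-leaf path.
For a partial Boolean function $f$, $\hyb{f}{q}$ is the least cost of a $q$-limited tree that errs with probability at most $1/3$ on every legal input of $f$.

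\subsection{Results}

\paragraph{Simon's problem.}
Let $K = 2^k$ and $n = Kk$.
View $z \in \oi^n$ as a table of $K$ \emph{entries} $z_u \in \oi^k$, indexed by $u \in \oi^k$.
The table has \emph{period} $a \in \oi^k \setminus \{0\}$ if $z_u = z_{u'}$ holds exactly when $u' \in \{u, u \oplus a\}$.
The legal inputs of $\func{BoolSimon}_n$ are the tables that have a period, and its value is the last bit of the period.\footnote{Also admitting injective tables, as having period $0$, can only make the function harder.}
An input $x$ of $\func{BoolSimon}_n \circ \func{Xor}_m$ consists of $n$ \emph{blocks} of $m$ bits, and the parity of the $i$th block is the $i$th bit of $z$.

\begin{theorem} \label{thm:main}
For all integers $q \geq 1$ and $m \geq 4q\log n$,
$$
\hyb{\func{BoolSimon}_n \circ \func{Xor}_m}{q} = \Omega\big(\sqrt{n/\log n}\big),
$$
where the hidden constant is absolute.
\end{theorem}

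The case $q=1$ is the theorem of Sun and Zheng~\cite[Theorem 1.7]{SZ19}, with any constant $C \geq 4$.
The case $q = \log^{\ell} n$ is the conjecture stated in their abstract.
Simon's algorithm~\cite{Sim97} computes the same function with $\bigo(m \log^2 n)$ queries, because it makes $\bigo(k)$ queries to entries and each costs $\bigo(km)$ bit queries.
So for $m = \lceil 4q\log n \rceil$ the separation is exponential whenever $q$ is polylogarithmic.

\paragraph{Borrowed ideas.}
The guiding intuition, that a hybrid tree cannot learn the parity of a block without spending query magnitude~\cite{BBBV97} on it, comes from~\cite[Hypothesis 4.1]{SZ19}.
Stopping an algorithm just before a query and measuring the query register is the extraction step of the one-way to hiding lemma~\cite{Unr15,AHU19}.
Measured queries are also inserted into hybrid algorithms in~\cite{HLS24,AGK26}.
Our degree count is the polynomial method~\cite{BBC01}.
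The closing birthday count is Simon's~\cite{Sim97}, and it has been applied to recorded quantum queries in a different oracle model~\cite{EGR26}.
What we add is the way these pieces are combined in Lemma~\ref{lem:block}, and the observation that a statement about one block is enough.

\subsection{Notation and convention}

Logarithms are to base $2$, and $\tomega$ hides polylogarithmic factors.
The Hamming weight of a string $y$ is $|y|$.
A tree can be evaluated on any input, and we will also evaluate it on illegal ones.

\section{Lower bound on the hybrid query complexity}

Section~\ref{subsec:idea} outlines the argument, and Section~\ref{subsec:proof} contains the complete proof.
Section~\ref{subsec:disc} comments on its scope.

\subsection{Idea} \label{subsec:idea}

The classical lower bound for Simon's problem looks at the list of entries that the algorithm has read.
A hybrid tree has no such list, so we make one.
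Every subroutine starts from a fixed state, so we can rerun it, stop just before a query, and measure which position it was about to read.
We call this a \emph{probe}, and we take one probe per query.

The key fact is that an execution whose probes all miss a block carries almost no information about the parity of that block.
To see why, take $q=1$ and multiply the part of the oracle that reads the block by a complex number $t$ with $|t|^2 = 2$.
If a query puts weight $\beta$ on the block, then the squared norm of the state grows to $1+\beta$, while the probe misses the block with probability $1-\beta$.
Since $(1+\beta)(1-\beta) \leq 1$, the executions that miss the block still have total weight at most $1$, however deep the tree is.
But a term that correlates with the parity must read all $m$ bits, so it carries a factor $t^m$.
Back at $t=1$, the correlation is therefore at most $2^{-m/2}$.

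We can now turn a random permutation into a random table with period $a$, one pair of entries $\{u, u \oplus a\}$ at a time.
Unless the probes hit both entries of a pair, we can make the change in an entry that they miss, and the tree does not notice.

\subsection{Proof of Theorem~\ref{thm:main}} \label{subsec:proof}

Let $T$ be a $q$-limited tree of cost $c$ that computes $\func{BoolSimon}_n \circ \func{Xor}_m$, where $m \geq 4q \log n$.
We may assume $k \geq 3$.

\paragraph{Probes.}
Evaluate $T$ as follows.
At a node whose algorithm makes $r$ queries, measure a fresh copy of \emph{each} of the states $\phi_0,\dots,\phi_r$ in~\eqref{eq:states} in the computational basis.
The last outcome selects the child as usual, so the output distribution of $T$ is unchanged.
The first $r$ outcomes are the \emph{probes}.

A \emph{transcript} $\tau$ is a sequence of such outcomes leading from the root to a leaf.
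It contains at most $c$ probes and determines the output.
Its probability on input $x$ is $\alpha_\tau^2$, where $\alpha_\tau$ is the product of the amplitudes of its outcomes.
We say that $\tau$ \emph{touches} a block if the query register of one of its probes points into that block.
It touches entry $u$ if it touches one of the $k$ blocks that encode $z_u$.

For $z \in \oi^n$ and a set $E$ of transcripts, let $P_z(E)$ be the probability that $\tau \in E$ when $x$ is uniform among the inputs with block parities $z$.
For a distribution $\mu$ on $\oi^n$, let $P_\mu(E) = \expt_{z \sim \mu}[P_z(E)]$.

\paragraph{Changing one bit.}
The first lemma is the only step that involves quantum mechanics.

\begin{lemma} \label{lem:block}
Suppose that no transcript in $E$ touches block $i$, and that $z,z' \in \oi^n$ differ only in bit $i$.
Then $|P_z(E) - P_{z'}(E)| \leq 2/n^2$.
\end{lemma}

\begin{proof}
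Fix the bits of $x$ outside block $i$, and write $y \in \oi^m$ for block $i$.
Let $\Pi$ project onto the basis states whose query register points into block $i$.
For $t \in \mathbb{C}$, replace $O_x$ in~\eqref{eq:states} by
$$
O_x (I-\Pi) + t\, O_x \Pi .
$$
The states $\phi_s$ become unnormalized vectors, and $\alpha_\tau$ becomes a polynomial $\alpha_\tau(y,t)$.
Define
$$
G(t) = \expt_{y \in \oi^m} \Big[ (-1)^{|y|} \sum_{\tau \in E} \alpha_\tau(y,t)^2 \Big].
$$
Then $2G(1)$ is the probability of $E$ for a random even $y$ minus its probability for a random odd $y$.
The bits outside block $i$ have the same distribution under $z$ and $z'$, so it suffices to show $|G(1)| \leq 1/n^2$.

First, \emph{$G(t)$ is divisible by $t^m$}.
Indeed, $O_x(I-\Pi)$ does not depend on $y$, and the matrix entries of $O_x\Pi$ have degree at most $1$ in $y$.
Hence the coefficient of $t^d$ in $\alpha_\tau(y,t)^2$ has degree at most $d$ in $y$.
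For $d<m$, such a polynomial is orthogonal to $(-1)^{|y|}$.

Second, \emph{$|G(t)| \leq 1$ on the circle $|t| = \rho$, where $\rho := \sqrt{1+1/q}$}.
Fix such a $t$, a string $y$, and a node with $r \leq q$ queries.
Put $\beta_s = \norm{\Pi \phi_s}^2$.
The modified oracle scales the range of $\Pi$ by $t$ and then applies a unitary, so
$$
\norm{\phi_s}^2 = 1 + \frac{\beta_0 + \dots + \beta_{s-1}}{q} \qquad (0 \leq s \leq r).
$$
Give each tuple of $r+1$ outcomes at this node a weight, namely the squared modulus of the product of its amplitudes.
The tuples whose probes miss block $i$ have total weight
$$
\norm{\phi_r}^2 \prod_{s=0}^{r-1} \big( \norm{\phi_s}^2 - \beta_s \big)
\;\leq\; \exp\Big( \sum_{s=1}^{r} \frac{\beta_0 + \dots + \beta_{s-1}}{q} - \sum_{s=0}^{r-1} \beta_s \Big)
\;\leq\; 1 .
$$
The first inequality applies $1+w \leq e^w$ to each of the nonnegative factors.
The second holds because each $\beta_j$ occurs at most $r \leq q$ times in the first sum.
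By induction from the leaves to the root, the sum of $|\alpha_\tau(y,t)|^2$ over all transcripts that do not touch block $i$ is at most $1$.
These transcripts include $E$, so $|G(t)| \leq 1$.

Now apply the maximum modulus principle to the polynomial $G(t)/t^m$ on the disc $|t| \leq \rho$.
Since $(1+1/q)^q \geq 2$, we get
\[
|G(1)| \leq \rho^{-m} \leq 2^{-m/(2q)} \leq 1/n^2. \qedhere
\]
\end{proof}

\paragraph{Planting a period.}
Let $\pi$ be the uniform distribution on tables whose $K$ entries are distinct.
For $a \neq 0$, let $\nu_a$ be the uniform distribution on tables with period $a$.
A transcript \emph{exposes} $a$ if it touches both entry $u$ and entry $u \oplus a$ for some $u$.

\begin{lemma} \label{lem:period}
If no transcript in $E$ exposes $a$, then $|P_{\nu_a}(E) - P_{\pi}(E)| \leq 2/n$.
\end{lemma}

\begin{proof}
List the $K/2$ pairs $\{u, u \oplus a\}$ in any order.
Let $\mu_j$ be uniform on the tables in which the two entries of each of the first $j$ pairs are equal, and no other two entries are equal.
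Thus $\mu_0 = \pi$ and $\mu_{K/2} = \nu_a$.

Let $\{u,u'\}$ be the $j$th pair.
Draw $z$ from $\mu_{j-1}$ and overwrite $z_u$ with $z_{u'}$.
The result has distribution $\mu_j$, because every table in the support of $\mu_j$ arises in exactly $j$ ways, one for each value that it does not use.
This operation changes at most $k$ bits, all in entry $u$.
Let $E'$ consist of the transcripts in $E$ that do not touch entry $u$.
Applying Lemma~\ref{lem:block} to one bit at a time gives
$$
|P_{\mu_j}(E') - P_{\mu_{j-1}}(E')| \leq 2k/n^2 .
$$
The transcripts in $E \setminus E'$ touch entry $u$, so they do not touch entry $u'$.
Overwriting $z_{u'}$ with $z_u$ instead gives the same bound for $E \setminus E'$.
Summing over $j$, the total change is at most $(K/2) \cdot 4k/n^2 = 2/n$.
\end{proof}

\paragraph{Birthday count.}
For $a \neq 0$, let $E_a$ be the set of transcripts that do not expose $a$ and whose output differs from the last bit of $a$.
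Since $T$ is correct, $P_{\nu_a}(E_a) \leq 1/3$.
By Lemma~\ref{lem:period}, $P_\pi(E_a) \leq 1/3 + 2/n$.

Now choose $a$ at random: pick its last bit uniformly, and then pick $a$ uniformly among the nonzero strings with that last bit.
Each value of $a$ has probability at most $1/(K-2)$.
Any fixed transcript outputs the wrong bit with probability $1/2$, and it exposes at most $\binom{c}{2} \leq c^2/2$ values of $a$.
As $P_\pi$ does not depend on $a$,
$$
\frac12 - \frac{c^2}{2(K-2)} \;\leq\; \expt_a\big[P_\pi(E_a)\big] \;\leq\; \frac13 + \frac2n .
$$
Since $n \geq 24$, this gives $c^2 \geq (K-2)/6$.
Finally, $K = n/k \geq n/\log n$, and Theorem~\ref{thm:main} follows. \qed

\subsection{Discussion} \label{subsec:disc}

\paragraph{Larger $q$.}
The proof in~\cite{SZ19} assigns to each node an input-independent amount of attention to each block.
Section 4.3 of that paper explains why such an assignment appears to lose a factor exponential in $q$.
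Probes need no assignment, because they sample the query magnitudes on the actual input.
In our proof $q$ enters only through the radius $\rho$.

\paragraph{Other outer functions.}
Sun and Zheng also conjecture that, for every partial function $f_n$, the $q$-limited and randomized query complexities of $f_n \circ \func{Xor}_{Cq\log n}$ agree up to a constant factor~\cite[Conjecture 1.6]{SZ19}.
We do not prove this more general statement here.
Lemma~\ref{lem:block} makes no use of the outer function, but Lemma~\ref{lem:period} is specific to Simon's problem.

\end{document}
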